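\documentclass[leqno,11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\conv}{conv}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}
\title{Cracked Polytopes Beyond Dimension Three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Fano manifolds, toric degenerations, reflexive polytopes.}

\begin{abstract}
Prince obtained every Fano threefold with very ample anti-canonical bundle and $b_2\geq2$ by smoothing the toric variety of a cracked polytope. We extend this theorem to Fano manifolds of coindex at most three, and to those whose index exceeds half their dimension. We then show that the bound on the coindex is optimal: a determinantal Fano fourfold with very ample anti-canonical bundle and $b_2=2$ comes from no cracked polytope, and has no normal toric degeneration in its anti-canonical embedding. The Pfaffian fourfold of degree $14$ is obstructed in the same way, although we show that it is a smoothing of a Gorenstein toric Fano variety.
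\end{abstract}
\maketitle

\section{Introduction}

We determine the range of coindices in which Prince's construction of Fano threefolds \cite{P19} remains valid. Recall that the \emph{index} of an $n$-dimensional Fano manifold $X$ is the largest integer $r$ dividing $-K_X$, and that its \emph{coindex} is $n+1-r$. Every Fano threefold has coindex at most three.

Laurent inversion \cite{CKP} starts from a polytope $P$ and a scaffolding $S$ of $P$, whose \emph{shape} is a smooth projective toric variety $Z$. It embeds the toric Fano variety $X_P$ in a toric variety $Y_S$; see \S\ref{sec:scaffoldings}. We say that $X$ has a \emph{cracked construction} with shape $Z$ if there is a reflexive polytope $P$, with $P^\circ$ cracked along the fan of $Z$, and a full scaffolding $S$ of $P$ with shape $Z$, such that $X_P$ smooths to $X$ inside $Y_S$.

The main result of \cite{P19}, Theorem~1.1 there, gives a cracked construction of each Fano threefold with $-K_X$ very ample and $b_2\geq2$, using thirteen shapes listed in \cite[Table~1]{P19}. That article proposes cracked polytopes as a source of Fano manifolds in higher dimensions. Our first result contains its theorem as the case $n=3$.

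\begin{thm}\label{thm:extension}
Let $X$ be a Fano manifold of dimension $n\geq3$ and index $r$, with $-K_X$ very ample and $b_2\geq2$. If $r\geq n-2$ or $r>n/2$, then $X$ has a cracked construction; in particular it is a smoothing of a Gorenstein toric Fano variety. The shape may be taken from \cite[Table~1]{P19}, except that for $\PP^1\times B_2$ we use the shape $Z_2$ of \cite[\S3]{P19}.
\end{thm}

One would like to remove the hypothesis on the index. Our main result shows that this is impossible in the first case left open, $(n,r)=(4,1)$, whatever shapes are allowed. Let $X_{20}\subset\PP^8$ be defined by the $3\times3$ minors of a general $4\times4$ matrix of linear forms. Let $X_{14}\subset\PP^7$ be defined by the $6\times6$ Pfaffians of a general skew-symmetric $7\times7$ matrix of linear forms.

\begin{thm}\label{thm:obstruction}
The varieties $X_{20}$ and $X_{14}$ are smooth Fano fourfolds with very ample anti-canonical bundle, and $b_2(X_{20})=2$. Neither is a smoothing of a Gorenstein toric Fano variety with very ample anti-canonical bundle. In particular,
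\begin{enumerate}
\item neither is a smoothing of a toric Fano variety $X_P$ with $P^\circ$ cracked along any complete fan;
\item neither family has a normal toric flat limit in its anti-canonical embedding.
\end{enumerate}
\end{thm}

Prince's theorem makes two assertions: that a Gorenstein toric degeneration exists, and that it can be taken to come from a cracked polytope. In dimension four these are no longer equivalent.

\begin{thm}\label{thm:pfaffian}
The fourfold $X_{14}$ is a smoothing of a Gorenstein toric Fano variety.
\end{thm}

Thus very ampleness on the central fibre cannot be dropped from Theorem~\ref{thm:obstruction}. We do not decide whether $X_{20}$, or indeed every Fano fourfold with $-K_X$ very ample, has some Gorenstein toric degeneration; compare \cite[Question~2]{Ste}. Nor do we give counterexamples in dimensions above four.

In dimension three, Corti--Hacking--Petracci \cite{CHP} have since constructed smoothings of Gorenstein toric Fano varieties from Minkowski decompositions. In higher dimensions, toric degenerations were found by Christophersen--Ilten \cite{CI} for linear sections of Mukai varieties, by Steinert \cite{Ste} for classical flag varieties, and by Doran--Harder \cite{DH} and Coates--Kasprzyk--Prince \cite{CKP} for toric complete intersections. The proof of Theorem~\ref{thm:extension} combines the last of these constructions, and the determinantal and Pfaffian formats of \cite{P19}, with the classifications of Mukai and Wi\'sniewski. Theorem~\ref{thm:obstruction} rests instead on a volume bound for very ample reflexive $4$-topes, proved in \S\ref{sec:volume} by reducing their lattices of affine relations modulo two.

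\subsection*{Conventions}
We work over $\CC$, and $N$ and $M$ are dual lattices. For a Fano polytope $P\subset N_\RR$, the variety $X_P$ is defined by the fan over the faces of $P$, and $P^\circ=\{m:\langle u,m\rangle\geq-1\text{ for all }u\in P\}$. Volumes are normalised so that a standard simplex has volume one. We say that $X_0$ \emph{smooths to} $X$ if it is the central fibre of a flat projective family over a smooth curve whose general fibre is a Fano manifold deformation equivalent to $X$. We write $B_d$ for a del Pezzo threefold of degree $d$, and $Q^n$ for a smooth quadric.

\section{Scaffoldings and their equations}\label{sec:scaffoldings}

We recall some definitions from \cite{CKP,P18}. Fix a splitting $N=\bar N\oplus N_U$, with dual splitting $M=\bar M\oplus M_U$. Fix also a smooth projective toric variety $Z$ whose fan has ray generators $\rho_1,\ldots,\rho_\ell\in\bar M$. A polytope $Q\subset M_\RR$ is \emph{cracked} along this fan if, for each maximal cone $\sigma$, the \emph{piece} $Q\cap(\sigma\times M_{U,\RR})$ has unimodular tangent cones. The same definition applies to any complete unimodular fan.

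We identify torus invariant divisors on $Z$ with vectors $D\in\ZZ^\ell$, and write $P_D\subset\bar N_\RR$ for the polytope of sections. A \emph{scaffolding} of $P$ with shape $Z$ is a finite set $S$ of \emph{struts} $(D,\chi)$, with $D$ nef and $\chi\in N_U$, such that $P$ is the convex hull of the polytopes $P_D+\chi$ and each vertex of $P$ lies in just one of them. The ambient space $Y_S$ is defined by the normal fan of
\[
Q_S=\{(p,m)\in\RR_{\geq0}^\ell\times M_{U,\RR}:-\langle D,p\rangle+\langle\chi,m\rangle\geq-1\text{ for all }(D,\chi)\in S\}.
\]
The map $\pi(p,m)=\sum p_i\rho_i+m$ sends $Q_S$ onto $P^\circ$, and its transpose induces an embedding $X_P\hookrightarrow Y_S$ \cite[Theorem~5.5]{CKP}. If $P^\circ$ is cracked, the facets of $P$ are Cayley sums, and $S$ is \emph{full} if each of their summands lies in a single strut. We only need the following criterion.

\begin{thm}[{\cite[Theorem~1.1]{P18}}]\label{thm:full}
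Suppose that $P^\circ$ is cracked along the fan of $Z$. A scaffolding $S$ of $P$ with shape $Z$ is full if and only if $Y_S$ is smooth near $X_P$.
\end{thm}

A \emph{primitive collection} of a smooth complete fan is a minimal set $I$ of rays not spanning a cone. Expressing its sum in the smallest cone which contains it gives the \emph{primitive relation} $\sum_{i\in I}\rho_i=\sum_jc_j\rho_j$. A divisor $D=(d_i)$ on $Z$ is nef, respectively ample, exactly when $\sum_{i\in I}d_i-\sum_jc_jd_j$ is non-negative, respectively positive, for all $I$ \cite{Bat}. The next lemma recognises cracked constructions from their equations. When $Z$ is a product of projective spaces it reverses the algorithm of \cite{CKP}.

\begin{lem}\label{lem:equations}
Let $Y$ be a smooth projective toric variety with homogeneous co-ordinates $z_1,\ldots,z_\ell,y_1,\ldots,y_k$. Suppose that:
\begin{enumerate}
\item the classes of $y_1,\ldots,y_b$ form a basis of $\Pic(Y)$;
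\item the class $A=[y_1]+\cdots+[y_k]$ is ample;
\item for each primitive relation of $Z$ there is a monomial $y^a$ in $y_1,\ldots,y_b$ such that
\begin{equation}\label{eq:binomials}
\prod_{i\in I}z_i-y^a\prod_jz_j^{c_j}
\end{equation}
is homogeneous.
\end{enumerate}
Then there is a reflexive polytope $P$, with $P^\circ$ cracked along the fan of $Z$, and a full scaffolding $S$ of $P$ with shape $Z$, such that $Y_S=Y$ and $X_P$ is the subscheme defined by the binomials \eqref{eq:binomials}.
\end{lem}

\begin{proof}
By (i), the ray generators attached to $z_1,\ldots,z_\ell$ and to $y_{b+1},\ldots,y_k$ form a basis of the lattice of $Y$, which we write accordingly as $\ZZ^\ell\oplus N_U$. Let $(-D_s,\chi_s)$ be the ray generator attached to $y_s$. For $s>b$ we have $D_s=0$. For $s\leq b$, the $i$th entry of $D_s$ is the coefficient of $[y_s]$ in $[z_i]$, so $D_s$ is nef by (iii). Put $S=\{(D_s,\chi_s)\}$, and let $P$ be the convex hull of the polytopes $P_{D_s}+\chi_s$. By (ii), $Q_S$ is the moment polytope of $(Y,A)$, and hence is a unimodular lattice polytope.

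For a maximal cone $\sigma$, let $Q_\sigma$ be the face of $Q_S$ on which $p_i=0$ for all $\rho_i\notin\sigma$. If $p\geq0$ is supported on the rays of $\sigma$, nefness shows that the minimum of $\pi(p,m)$ on $P_D+\chi$ is $-\langle D,p\rangle+\langle\chi,m\rangle$. Thus $\pi$ is a lattice isomorphism from $Q_\sigma$ to the piece of $P^\circ$ over $\sigma$. It follows that $P^\circ$ is a cracked lattice polytope, and that $P$ is reflexive.

If a vertex of $P$ lay in two struts, the dual facet of $P^\circ$ would give a facet of some $Q_\sigma$ on which two strut inequalities are equalities. This is impossible as $Q_S$ is simple. So $S$ is a scaffolding, and it is full by Theorem~\ref{thm:full}.

Let $W$ be the scheme defined by \eqref{eq:binomials}. It contains $X_P$, since the ratio of the two terms of each binomial is a character in $\ker\pi$. Degenerate $W$ by a one-parameter subgroup whose weights on the $z_i$ are the coefficients of an ample divisor on $Z$. The limit lies in the scheme defined by the monomials $\prod_{i\in I}z_i$, which is the reduced union of the strata with polytopes $Q_\sigma$. Therefore, for $e\gg0$,
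\[
h^0(W,eA)\leq|eP^\circ\cap M|=h^0(X_P,eA),
\]
and $W=X_P$.
\end{proof}

\begin{rem}\label{rem:products}
A toric Fano manifold $T$ has a cracked construction whose shape is a point. If $X$ has a cracked construction with shape $Z$, then so does $X\times T$. Indeed, enlarge $N_U$ by the lattice of $T$, and add a strut $(0,u)$ for each ray generator $u$ of $T$. This multiplies every piece by the moment polytope of $T$, and replaces $Y_S$ by $Y_S\times T$.
\end{rem}

\section{Constructions of Fano manifolds of large index}

We prove Theorem~\ref{thm:extension}. By \cite[Theorem~1.1]{P19} we may assume that $n\geq4$. Then either $r>n/2$ or $(n,r)=(4,2)$, and both cases are classified.

If $r>n/2$ and $b_2\geq2$, then by Wi\'sniewski \cite{W90a,W91} the manifold $X$ is one of
\[
\PP^{r-1}\times\PP^{r-1},\qquad\PP_{\PP^r}(\cO(1)\oplus\cO^{\oplus(r-1)}),\qquad\PP^{r-1}\times Q^r,\qquad\PP(T_{\PP^r}).
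\]
The first two are toric, and the last is a divisor of bidegree $(1,1)$ in $\PP^r\times\PP^r$.

Fano fourfolds of index two with $b_2\geq2$ form $18$ families \cite{Muk,W90b}, which we number as in \cite[Table~12.7]{IP} and \cite{CGKS}.
\begin{itemize}
\item Number $1$ is $\PP^1\times B_1$, whose anti-canonical bundle is not very ample.
\item Numbers $14$, $15$, $17$ and $18$ are toric.
\item Numbers $2$, $3$, $6$, $9$ and $16$ are the products of $\PP^1$ with $B_2$, $B_3$, $B_4$, $B_5$ and $\PP(T_{\PP^2})$. These threefolds have cracked constructions with shapes $Z_2$, $\PP^2$, $\PP^1\times\PP^1$, $dP_7$ and $\PP^1$ respectively \cite[\S\S3--4]{P19}.
\item Numbers $5$, $7$ and $8$ are the complete intersections of type $(1,2)$ in $\PP^2\times\PP^3$, of type $(1,1),(1,1)$ in $\PP^3\times\PP^3$, and of type $(1,1),(0,2)$ in $\PP^2\times\PP^4$.
\item Numbers $10$ and $12$ are the blow-ups of $Q^4$ in a general conic and in a line, and number $13$ is $\PP_{Q^3}(\cO\oplus\cO(1))$.
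\item Numbers $4$ and $11$ are described below.
\end{itemize}
By Remark~\ref{rem:products}, it remains to treat the varieties in Table~\ref{tbl:ci} and numbers $4$ and $11$.

\subsection*{Complete intersections}
In Table~\ref{tbl:ci}, $H_1$ and $H_2$ are the hyperplane classes of the factors of $Y$. When $Y$ is a blow-up of $\PP^5$, with exceptional divisor $E$, we take $H_1$ to be the hyperplane class and $H_2=H_1-E$. The co-ordinates $x$ and $y$ have classes $H_1$ and $H_2$, and are distinct from the $z_i$. They provide the basis in Lemma~\ref{lem:equations}(i).

\begin{table}[ht]
\[\def\arraystretch{1.3}
\begin{array}{c|cccc}
\text{Fano}&Y&\text{Classes of the }z_i&\text{Equations}&\text{Shape}\\\hline
Q^r&\PP^{r+1}&H_1,H_1&z_1z_2=x^2&\PP^1\\
\PP(T_{\PP^r})&\PP^r\times\PP^r&H_1,H_2&z_1z_2=xy&\PP^1\\
5&\PP^2\times\PP^3&H_1,H_2,H_2&z_1z_2z_3=xy^2&\PP^2\\
7&\PP^3\times\PP^3&H_1,H_2,H_1,H_2&z_1z_2=xy,\ z_3z_4=xy&\PP^1\times\PP^1\\
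8&\PP^2\times\PP^4&H_1,H_2,H_2,H_2&z_1z_2=xy,\ z_3z_4=y^2&\PP^1\times\PP^1\\
10&\Bl_{\PP^2}\PP^5&H_1,H_1&z_1z_2=x^2&\PP^1\\
12&\Bl_{\PP^1}\PP^5&H_1,H_2&z_1z_2=xy&\PP^1\\
13&\Bl_{pt}\PP^5&H_2,H_2&z_1z_2=y^2&\PP^1
\end{array}
\]
\caption{Cracked constructions of complete intersections.}\label{tbl:ci}
\end{table}

The class $A=-K_Y-\sum[z_i]$ is $rH_1$ in the first row and $r(H_1+H_2)$ in the others. Hence Lemma~\ref{lem:equations} applies, and exhibits $X_P$ as a complete intersection. Each equation lies in a basepoint free linear system, and replacing the equations by general ones smooths $X_P$ to the required manifold.

\subsection*{Index $2$, number $4$}
This is a double cover of $\PP^2\times\PP^2$ branched in a divisor of bidegree $(2,2)$. Take $Y=\PP^9$, with co-ordinates $z_1,\ldots,z_8,x,x'$, and a general quadric $q$. Consider the family
\[
\operatorname{rank}\begin{pmatrix}x&z_1&z_2\\z_4&x+tz_7&z_3\\z_5&z_6&x+tz_8\end{pmatrix}\leq1,\qquad z_7z_8-x^2+tq=0.
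\]
At $t=0$ the minors become $z_{i-1}z_{i+1}-xz_i$ and $z_iz_{i+3}-x^2$, with indices modulo six. Together with the quadric, these are the binomials \eqref{eq:binomials} for $Z=dP_6\times\PP^1$. Lemma~\ref{lem:equations} applies with $A=\cO(2)$.

The equations are pulled back from a Cohen--Macaulay scheme of codimension five, and the central fibre has codimension five. Hence the family is flat near $t=0$. For $t\neq0$ the nine entries of the matrix are independent, so the general fibre is a smooth quadric section of the cone over $\PP^2\times\PP^2$ which misses the vertex. This is the required double cover.

\subsection*{Index $2$, number $11$}
This is the projectivised null-correlation bundle on $\PP^3$, that is, the variety of isotropic flags in a symplectic space $\CC^4$. Take $Y=\PP^4\times\PP^3$, with co-ordinates $z_1,z_2,z_3,x,x'$ and $z_4,z_5,y,y'$. Define $\omega\in\bigwedge^2\CC^4$ and $v\in\CC^4$ by
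\[
(\omega_{12},\omega_{13},\omega_{14},\omega_{23},\omega_{24},\omega_{34})=(z_1,z_2,z_3,z_1+tz_3,x,tx'),\qquad v=(ty',z_5,y,z_4),
\]
and consider the family $\omega\wedge\omega=0$, $\omega\wedge v=0$. At $t=0$ these equations are equivalent to
\[
z_1z_3=xz_2,\quad z_2z_4=yz_3,\quad z_2z_5=yz_1,\quad z_1z_4=xy,\quad z_3z_5=xy.
\]
They are the binomials \eqref{eq:binomials} for $Z=dP_7$, with rays $(1,0)$, $(1,1)$, $(0,1)$, $(-1,0)$, $(0,-1)$. Lemma~\ref{lem:equations} applies with $A=\cO(2,2)$.

The five equations of the family are the Pfaffians of a skew-symmetric $5\times5$ matrix, and the central fibre has codimension three. So the family is flat near $t=0$. For $t\neq0$ the vector $v$ is arbitrary, while $\omega$ ranges over the hyperplane $\omega_{23}-\omega_{12}-t\omega_{14}=0$. This hyperplane is defined by a non-degenerate form, so the fibre is the variety of isotropic flags. This completes the proof of Theorem~\ref{thm:extension}.\qed

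\section{Very ample $4$-topes with few lattice points}\label{sec:volume}

Let $F$ be a lattice polytope of dimension $d$ with $m$ lattice points. Place these points at height one, call them $a_1,\ldots,a_m$, and set
\[
\Lambda=\Big\{\lambda\in\ZZ^m:\sum\lambda_ia_i=0\Big\},\qquad c=\operatorname{rank}\Lambda=m-d-1.
\]
The \emph{toric ideal} $I_F\subset\CC[x_1,\ldots,x_m]$ is spanned by the binomials $x^p-x^q$ with $p-q\in\Lambda$. A \emph{hole} is a lattice point in the cone over $F$ which is not a sum of points $a_i$. The polytope is \emph{normal} if it has no holes, and \emph{very ample} if it has finitely many. The latter holds exactly when the associated line bundle is very ample, or equivalently when the lattice points of $F-v$ generate the monoid of the tangent cone at each vertex $v$. Faces of a very ample polytope are very ample.

\begin{lem}\label{lem:cracked}
Let $P$ be a Fano polytope. If $P^\circ$ is cracked along a complete fan, then it is a very ample reflexive polytope.
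\end{lem}

\begin{proof}
At a vertex of a piece, the primitive facet normals form a lattice basis and take values in $\{0,-1\}$. So the pieces are lattice polytopes, and $P^\circ$ is reflexive; see also \cite[Proposition~2.5]{P18}. The tangent cone of $P^\circ$ at a vertex $v$ is the union of the tangent cones of the pieces containing $v$. The monoid of each of these is generated by its primitive edge vectors $e$, and $v+e\in P^\circ$.
\end{proof}

The next two lemmas use the pigeonhole principle in $\Lambda/2\Lambda$. The first is Doignon's argument \cite{Doi}, which also underlies the bound of Peeva--Sturmfels \cite{PS} on the projective dimension of a lattice ideal. The second adapts the Minkowski--Voronoi count of the shortest vectors in a lattice.

\begin{lem}\label{lem:normal}
If $F$ is very ample and $m>2^c$, then $F$ is normal. In particular, a very ample $3$-tope with at most six lattice points is normal.
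\end{lem}

\begin{proof}
Otherwise let $w$ be a hole of maximal height. For each $i$ the point $w+a_i$ is not a hole. Hence $w=\sum_j\gamma^{(i)}_ja_j$ for some $\gamma^{(i)}\in\ZZ^m$ whose $i$th entry is $-1$ and whose other entries are non-negative. These $m$ vectors lie in one coset of $\Lambda$, so two of them are congruent modulo $2\Lambda$. Their average is an integer vector with entries at least $-1/2$. It is therefore non-negative, and $w$ is not a hole.

For $d=3$ and $m\in\{4,5,6\}$ we have $m>2^{m-4}$.
\end{proof}

\begin{lem}\label{lem:cubics}
If $I_F$ contains no quadric, then its space of cubics has dimension at most $2^c-1$.
\end{lem}

\begin{proof}
Write $\|\lambda\|=\sum|\lambda_i|$. By hypothesis $\|\lambda\|\geq6$ for all non-zero $\lambda\in\Lambda$. The two terms of a cubic binomial in $I_F$ are coprime, so such binomials correspond to vectors of norm six. No such vector lies in $2\Lambda$. It suffices to show that two of them, $\lambda$ and $\lambda'\neq\pm\lambda$, cannot be congruent modulo $2\Lambda$. If they were, then
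\[
12\leq\Big\|\frac{\lambda+\lambda'}2\Big\|+\Big\|\frac{\lambda-\lambda'}2\Big\|=\sum_i\max(|\lambda_i|,|\lambda_i'|)\leq\|\lambda\|+\|\lambda'\|=12.
\]
So $\lambda$ and $\lambda'$ would have disjoint supports. Being congruent modulo two, they would have only even entries. Then $\lambda/2\in\Lambda$, a contradiction.
\end{proof}

\begin{pro}\label{pro:volume}
Let $Q$ be a very ample reflexive $4$-tope with $m$ lattice points. If $m=9$ then $\Vol(Q)\leq19$, and if $m=8$ then $\Vol(Q)\leq13$.
\end{pro}

\begin{proof}
The boundary of $Q$ has $m-1$ lattice points, and $\Vol(Q)$ is the sum of the volumes of the facets.

Suppose first that a facet $F$ contains all but one of these points. Then $Q=\conv(F,v)$, where $v$ is at lattice distance $h+1\geq2$ from $F$. The other facets are the pyramids $\conv(G,v)$ over the facets $G$ of $F$, and $v$ is the only lattice point of such a pyramid outside $G$. The lattice points of a very ample polytope generate its affine lattice. Thus $v$ is at distance one from $G$, and the pyramid has volume $\Vol(G)$.

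If $\partial F$ has $b$ lattice points, Euler's formula for a unimodular triangulation of $\partial F$ gives $\sum_G\Vol(G)=2b-4$. Hence
\[
(h+1)\Vol(F)=\Vol(Q)=\Vol(F)+2b-4,
\]
and $\Vol(Q)=(1+1/h)(2b-4)$. If $h\geq2$, this is at most $3m-12$, since $b\leq m-2$. If $h=1$, then $-v$ is a relative interior lattice point of $F$, so $b\leq m-3$ and $\Vol(Q)\leq4m-20$. Both bounds are stronger than required.

We may therefore assume that each facet has at most $m-3\leq6$ lattice points. By Lemma~\ref{lem:normal} each facet is normal. As $Q$ is reflexive, every non-zero lattice point of $eQ$ lies in $jF$ for some facet $F$ and some integer $j\leq e$. So $Q$ is normal.

Put $c=m-5$ and $V=\Vol(Q)$. By Ehrhart reciprocity,
\begin{equation}\label{eq:ehrhart}
\sum_{e\geq0}|eQ\cap M|\,s^e=\frac{1+cs+(V-2c-2)s^2+cs^3+s^4}{(1-s)^5}.
\end{equation}
Thus $|2Q\cap M|=13+3c+V$. By normality, the space of quadrics in $I_Q$ has dimension $20-V$ if $m=9$, and $14-V$ if $m=8$. It remains to show that this space is non-zero.

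Suppose that $m=9$ and $V=20$. Then \eqref{eq:ehrhart} gives $|3Q\cap M|=149$, so $I_Q$ contains $\binom{11}3-149=16$ independent cubics. Since $c=4$, this contradicts Lemma~\ref{lem:cubics}.

Suppose that $m=8$ and $V=14$. Each facet has four or five lattice points. A normal facet with four is a standard simplex. For a facet with five, the toric ideal is generated by one binomial. One of its terms is square-free, since otherwise the hypersurface would be singular in codimension one. So this facet also has a unimodular triangulation \cite[Corollary~8.9]{Stu}.

A two-dimensional face has at most four lattice points and no quadratic relation. It is therefore a triangle whose only lattice points are its vertices and at most one interior point, and it has a unique unimodular triangulation. Consequently the triangulations of the facets fit together, and define a smooth complete fan with $7$ rays and $14$ maximal cones. This fan has $28$ cones of dimension three and, by Euler's formula, $21=\binom72$ cones of dimension two. It therefore has $\binom73-28=7$ primitive collections of size three. However, a smooth complete fan of dimension $d$ with $d+3$ rays has either three or five primitive collections \cite[Theorem~5.7]{Bat}; see also \cite{GKS}.
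\end{proof}

\section{Two Fano fourfolds of index one}

\subsection{The obstruction}

\begin{proof}[Proof of Theorem~\ref{thm:obstruction}]
The $4\times4$ matrices of rank at most two form an $11$-dimensional subvariety of $\PP^{15}$, singular along the $6$-dimensional locus of rank one. A general $\PP^8$ misses that locus, so $X_{20}$ is a smooth fourfold. The Gulliksen--Neg{\aa}rd complex \cite{GN}
\[
0\to\cO(-8)\to\cO(-5)^{16}\to\cO(-4)^{30}\to\cO(-3)^{16}\to\cO_{\PP^8}\to\cO_{X_{20}}\to0
\]
shows that $X_{20}$ is connected, that $-K=\cO(1)$, that $h^0(-K)=9$, and that $(-K)^4=20$.

Let $U$ be the tautological bundle on $\Gr(2,4)$. Taking kernels of matrices identifies $X_{20}$ with the projectivised kernel of a general map $\cO^{9}\to(U^\star)^{4}$. This map drops rank along a smooth surface, and never drops rank by two. The surface is non-empty, since $X_{20}$ is not a quadric. Hence $X_{20}$ is the blow-up of $\Gr(2,4)$ in this surface. It follows that $b_2\geq2$, and equality holds because any two surfaces $\Sigma_1,\Sigma_2$ in a quadric fourfold meet unless their classes are multiples of the two different classes of planes. That exception cannot occur here: the class of the degeneracy surface is $10$ times one plane class plus $6$ times the other, and by the self-intersection formula a smooth surface in a multiple of a plane class has all its components meeting, whereas a surface disjoint from the planes of one family is a union of planes of the other, hence a single plane if it is smooth.

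Similarly, the skew-symmetric $7\times7$ matrices of rank at most four have codimension three in $\PP^{20}$, and their singular locus has codimension ten. So $X_{14}$ is smooth. The Buchsbaum--Eisenbud complex \cite{BE}
\[
0\to\cO(-7)\to\cO(-4)^{7}\to\cO(-3)^{7}\to\cO_{\PP^7}\to\cO_{X_{14}}\to0
\]
shows that it is connected, with $-K=\cO(1)$, $h^0(-K)=8$ and $(-K)^4=14$.

Suppose that a Gorenstein toric Fano variety $X_P$ smooths to one of these fourfolds. The relative dualising sheaf is invertible near the central fibre, so $\chi(-eK)$ is constant in the family. For $e\geq0$ the higher cohomology vanishes on both the toric and the smooth fibres. Hence $P^\circ$ has nine lattice points and volume $20$, or eight lattice points and volume $14$. By Proposition~\ref{pro:volume}, $-K_{X_P}$ is not very ample. Assertion (i) now follows from Lemma~\ref{lem:cracked}.

For (ii), let $X_0$ be a normal toric flat limit in the anti-canonical embedding, over a smooth curve $C$. On the locus $\mathcal U$ where the family is smooth, $\omega_{\mathcal U/C}(1)$ is trivial on the generic fibre. The central fibre is reduced and irreducible, so this line bundle is trivial after shrinking $C$. As $X_0$ is normal, $\omega_{X_0}\cong\cO(-1)$. Thus $X_0$ is a Gorenstein toric Fano variety with very ample anti-canonical bundle, which we have excluded.
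\end{proof}

\subsection{A Gorenstein toric degeneration of $X_{14}$}

We use a polytope with a hole at height two. The corresponding generator of the anti-canonical ring becomes redundant after deformation.

\begin{proof}[Proof of Theorem~\ref{thm:pfaffian}]
Let $Q\subset\RR^4$ be the convex hull of $v_i=e_i$, for $1\leq i\leq4$, and
\[
v_5=2e_1+e_2+e_3-e_4,\qquad v_6=-e_1-e_2-e_3,\qquad v_7=-e_1-e_3.
\]
Each linear form below equals one on the four indicated vertices, and is smaller on the rest.
\[
\begin{array}{c|c@{\qquad}c|c}
1247&(1,1,-2,1)&3467&(-2,0,1,1)\\
1346&(1,-3,1,1)&1245&(1,1,-1,1)\\
1467&(1,0,-2,1)&1345&(1,-1,1,1)\\
2347&(-2,1,1,1)&2345&(0,1,1,1)
\end{array}
\]
The lattice automorphism exchanging $v_4$ and $v_5$ gives five more facets. Every triangle in these thirteen tetrahedra lies in two of them, so the list is complete and $Q$ is reflexive. The minimal non-faces are $26$, $123$, $137$, $456$ and $457$.

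All facets are standard simplices except $2345$, which has volume two. The monoid of the cone over that facet has the one additional generator
\[
w=\tfrac12(v_2+v_3+v_4+v_5)=e_1+e_2+e_3,
\]
at height two. Thus $Q$ has eight lattice points and volume $14$.

Let $R\subset\CC[M\oplus\ZZ]$ be the anti-canonical ring of the toric variety $X_0$ with moment polytope $Q$. Let $x_0,x_1,\ldots,x_7$ be the monomials of degree one given by $0,v_1,\ldots,v_7$, and let $y$ be the monomial of degree two given by $w$. In $\CC[t][M\oplus\ZZ]$ put
\[
f=x_0^2+tx_3x_4,\qquad g=f+tx_0x_5,\qquad x_6'=x_0g/y,\qquad x_7'=x_2f/y.
\]
Then $x_6'$ and $x_7'$ reduce to $x_6$ and $x_7$ at $t=0$. Substitution gives the nine identities
\begin{equation}\label{eq:nine}
\begin{aligned}
x_1x_2x_3&=x_0y,& x_1y&=x_0x_4x_5,& y^2&=x_2x_3x_4x_5,\\
x_6'y&=x_0g,& x_7'y&=x_2f,& x_4x_5x_7'&=x_0x_1x_2+tx_4y,\\
x_1x_3x_7'&=x_0f,\quad& x_4x_5x_6'&=x_1g,\quad& x_2x_6'&=(x_0+tx_5)x_7'-t^2y.
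\end{aligned}
\end{equation}

We claim that at $t=0$ these binomials present $R$. Replacing a left-hand side by the right-hand side either raises the exponent of $x_0$, or preserves it and lowers that of $y$. So every monomial reduces to one divisible by no left-hand side. Such a monomial is either a power of $x_0$ times a monomial supported on a proper face of $Q$, or $y$ times a monomial in $x_0,x_2,x_3,x_4,x_5$. These correspond bijectively to the lattice points in the cone over $Q$, which proves the claim.

Let $\cR$ be the graded $\CC[t]$-algebra generated by $x_0,\ldots,x_5,x_6',x_7',y$. It is torsion-free, hence flat. By the claim, $\cR/t\cR$ is a quotient of $R$. It also surjects onto $R$, so $\cR/t\cR=R$. As $R$ is Gorenstein, so is the fibre $\cR_t$ for general $t$.

The last identity in \eqref{eq:nine} eliminates $y$ when $t\neq0$. Hence $\cR_t$ is a Gorenstein quotient of codimension three of a polynomial ring in eight variables. Its Hilbert series is \eqref{eq:ehrhart} with $c=3$ and $V=14$, so its ideal contains no quadric and seven independent cubics. The minimal resolution is self-dual and ends in degree seven. A generator of degree $e$ therefore gives a syzygy of degree $7-e\geq4$, so all generators are cubics and all first syzygies are linear. By the structure theorem of \cite{BE}, the ideal is generated by the $6\times6$ Pfaffians of a skew-symmetric $7\times7$ matrix of linear forms.

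Finally, consider the subschemes of $\PP(1^8,2)$ defined by such a Pfaffian ideal of codimension three, together with an equation $y=q$ for a quadric $q$. They form a flat family over an irreducible base, with general member $X_{14}$. We have shown that $X_0$ lies in the closure of this family in the Hilbert scheme. Hence $X_0$ smooths to $X_{14}$.
\end{proof}

\end{document}
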